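\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{{\sf E}}
\renewcommand{\P}{{\sf P}}
\newcommand{\cF}{\mathcal{F}}

\title{A Short Proof of the Lower Bound\\ for Surrogate Confidence Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Genovese and Wasserman gave a finite-sample lower bound on the width of any
band that covers a regression function or its surrogate. We give a short
proof. It follows the probability of one event as the mean varies, and it
replaces the usual prior and mixture likelihood ratio by the second derivative
test. One term of the original bound is false as printed, because its cutoff
contains an extra factor of 2. We prove that term in corrected form, with a
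better constant than the original argument yields, and we find the
asymptotically exact cutoff.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Suppose we observe
\[
Y_i=f(x_i)+\sigma\epsilon_i,\qquad i=1,\ldots,n,
\]
with independent standard Normal errors and known $\sigma>0$, and identify $f$
with the vector of its $n$ values. We would like a confidence band that is
valid for every $f$ and narrow when $f$ lies in a given subspace
$\cF\subset\R^n$ of dimension $d<n$. The two aims conflict. Adding a spike to a
member of $\cF$ moves it out of a narrow band while changing the law of the
data very little.

Genovese and Wasserman (2008), hereafter GW, resolve the conflict by letting
the band cover a simpler function in place of a spiky one. Their main theorem
says how narrow such a band can be. The purpose of this paper is to prove that
theorem from two elementary facts about Normal probabilities.

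\subsection{Surrogates}

Let $\Pi$ be the orthogonal projection onto $\cF$, and write
$\|f\|^2=n^{-1}\sum_i f_i^2$ and $\|f\|_\infty=\max_i|f_i|$. Given
$\epsilon_2,\epsilon_\infty>0$, GW define the \emph{surrogate} of $f$ as
\[
f^\star=\begin{cases}
\Pi f & \text{if }\|f-\Pi f\|\le\epsilon_2\text{ and }
        \|f-\Pi f\|_\infty>\epsilon_\infty,\\
f & \text{otherwise.}
\end{cases}
\]
We call $f$ \emph{invariant} if $f^\star=f$. A band is a set
$B=\{g: L\le g\le U\}$, where $L\le U$ are measurable functions of $Y$, and its
width is $W=\|U-L\|_\infty$. The two requirements on the band are
\begin{align}
\inf_{f\in\R^n}\P_f\bigl\{\{f,f^\star\}\cap B\ne\emptyset\bigr\}&\ge 1-\alpha,
\label{eq:cover}\\
\inf_{f\in\cF}\P_f\{W\le w\}&\ge 1-\gamma. \label{eq:width}
\end{align}
The question is how small $w$ can be.

\subsection{Summary of Results}

The bound of GW is the maximum of three terms. Theorem \ref{thm:main} proves
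the first as stated and the second in a stronger form. The third term asserts
that $w\ge v_2$ whenever $\epsilon_2<2v_2$, for an explicit $v_2$ of order
$(n-d)^{1/4}n^{-1/2}$. This assertion is false in general, so we do not prove
it as printed. The argument of GW supports it for $\epsilon_2<v_2$. We prove
that $w\ge\rho$ whenever $\epsilon_2<\rho$, for an explicit $\rho>v_2$.

The idea is as follows. Let $p(f)$ be the probability under $f$ that the band
is narrow and contains $0$. Then $p$ is large at $0$ and small at every
invariant $f$ outside a cube. But the probability of an event can fall only so
fast along a line, and its Laplacian in $m$ dimensions is only of order
$\sqrt m$. The first fact gives two of the terms and the second gives the third.

Theorem \ref{thm:cutoff} shows that the correction is necessary and identifies,
for large $n-d$, the number that should replace the 2. It equals about $1.68$
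when $\alpha=\gamma=0.05$. The proof of Theorem \ref{thm:main} does not use
Theorem \ref{thm:cutoff}.

\subsection{Related Work}

The result we reprove is the theorem titled ``Lower Bound for Surrogate
Confidence Band Width'' in Section 3.2 of GW. We quote the arXiv version
throughout. GW obtain the first two terms from a two-point lemma in the manner
of Low (1997), with an extremal problem on $\cF$ and a case analysis on an
enlargement of $\cF$. For the third they follow Baraud (2004) and build a test
from the midpoint of the band. They bound its power by the method of Ingster
(1993) and Baraud (2002), which puts a prior on random sign vectors and computes
the second moment of the likelihood ratio. The directions $\Pi e_i$, $e_i$ and
$\cF^\perp$ used below are those of GW.

Reading a test off a confidence set is a standard step; see Robins and van der
Vaart (2006, Section 6). The rate $n^{-1/4}$ goes back to Li (1989). Hoffmann
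and Nickl (2011) and Mass\'e and Meiniel (2012) prove related lower bounds for
bands by a short reduction to testing, and our event is a variant of their test.
They too finish by bounding a moment of an averaged likelihood ratio. That is
the step which Lemma \ref{lem:fall}(b) removes.

The ingredients of that lemma are classical. The Laplacian of a power function
at the null hypothesis is the criterion behind the locally optimal tests of
SenGupta and Vermeire (1986), and Janssen (2000) shows that power functions are
nearly flat in most directions. Adding a multiple of the squared norm is the
textbook way to apply the maximum principle. We do not know of an earlier
derivation of the $n^{-1/4}$ bound by this route. Theorem \ref{thm:cutoff} uses
familiar tools, namely a $\chi^2$ pretest as in Baraud (2004) and GW, and the
optimality of the $\chi^2$ test for average power over a sphere (see, for
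example, Kock and Preinerstorfer 2021).

\subsection{Notation}

We write $|f|=\sqrt n\,\|f\|$ for the Euclidean norm and $f\cdot g$ for the
Euclidean inner product. Note that $\|f\|\le\|f\|_\infty\le|f|$. The standard
basis is $e_1,\ldots,e_n$, the standard Normal distribution function is $\Phi$,
and $z_\alpha=\Phi^{-1}(1-\alpha)$. We fix $\alpha,\gamma>0$ with
$2\alpha+\gamma<1$ and put
\[
\delta=1-2\alpha-\gamma,\qquad m=n-d .
\]

\section{Adaptive Bands}

\subsection{Preliminaries}

The constants of GW are
\begin{gather*}
\tau(t)=\Phi(t/2)-\Phi(-t/2),\qquad
\Omega=\max_i|\Pi e_i|,\qquad
\kappa=\bigl(2\log(1+4\delta^2)\bigr)^{1/4},\\
w_\cF=\sigma\,\Omega\,\tau^{-1}(\delta),\qquad
v_0=\min\{\sqrt n\,\epsilon_2,\ \epsilon_\infty,\ \sigma\tau^{-1}(\delta)\},\qquad
v_2=\sigma\kappa\,m^{1/4}n^{-1/2}.
\end{gather*}
GW write $v_2$ for $\sigma=1$. We have restored the factor $\sigma$, which is
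needed because the Bonferroni band has width tending to $0$ with $\sigma$.
We also define
\[
\rho=\sigma\,(8\delta^2)^{1/4}\,m^{1/4}n^{-1/2}.
\]
Since $\log(1+x)<x$ for $x>0$, we have $\rho>v_2$.

Here are the two facts about Normal probabilities.

\begin{lemma}\label{lem:fall}
Let $\sigma=1$, let $A$ be any event determined by $Y$, and put $p(f)=\P_f(A)$.
\begin{enumerate}
\item[(a)] Every $f$ satisfies $p(0)-p(f)\le\tau(|f|)$.
\item[(b)] If $S$ is a subspace of dimension $k\ge1$ and $r>0$, then some
$f\in S$ with $|f|=r$ satisfies $p(0)-p(f)\le r^2/\sqrt{8k}$.
\end{enumerate}
\end{lemma}

\subsection{Lower Bounds}

\begin{theorem}[Lower Bound]\label{thm:main}
If a band satisfies \eqref{eq:cover} and \eqref{eq:width}, then
\begin{enumerate}
\item[(i)] $w\ge w_\cF$,
\item[(ii)] $w\ge\min\{\epsilon_\infty,\ \sigma\tau^{-1}(\delta)\}$,
\item[(iii)] $\max\{w,\epsilon_2\}\ge\rho$.
\end{enumerate}
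In particular $w\ge\max\{w_\cF,v_0,v_1\}$, where $v_1=v_2$ if
$\epsilon_2<\rho$ and $v_1=0$ otherwise.
\end{theorem}

\begin{remark}
The last sentence is the statement of GW, except that they print the cutoff as
$\epsilon_2<2v_2$. The factor 2 enters in the last display of their proof. That
display reads $\max\{w,\epsilon_2\}\ge 2v_2$, whereas the testing lemma invoked
for it gives $\max\{w,\epsilon_2\}\ge v_2$. Part (iii) is stronger than the
latter inequality for all $n,d,\alpha,\gamma$.
\end{remark}

\subsection{The Exact Cutoff}

Next we ask how much of the printed range $\epsilon_2<2v_2$ can be kept. Define
\[
c_*=2^{1/4}(z_\alpha+z_\gamma)^{1/2}/\kappa .
\]

\begin{theorem}[Cutoff]\label{thm:cutoff}
Let $\sigma=1$, fix $c>0$, and let $\epsilon_2=c\,v_2$.
\begin{enumerate}
\item[(a)] Suppose $c>c_*$. Let $\cF$ be the constant vectors and
$\epsilon_\infty=n^{-1/2}$. For all large $n$, some band satisfies
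\eqref{eq:cover} and \eqref{eq:width} with $w=O(n^{-1/2})$.
\item[(b)] Suppose $c<c_*$. There is an $m_0(\alpha,\gamma,c)$ such that, for
every $\cF$ with $m\ge m_0$ and every $\epsilon_\infty$, conditions
\eqref{eq:cover} and \eqref{eq:width} imply $w\ge v_2$.
\end{enumerate}
\end{theorem}

For $\alpha=\gamma=0.05$ we have $\kappa\approx1.284$ and $c_*\approx1.68$.
Take $c=1.9$ in part (a). The printed bound demands
$w\ge v_2\sim\kappa n^{-1/4}$, yet $w=O(n^{-1/2})$ is attained. So the cutoff
$2v_2$ is false at the usual levels. Part (b) recovers the printed claim, for
large $m$, at every $c<c_*$.

\section{Proofs}

Dividing $Y,f,L,U,w,\epsilon_2,\epsilon_\infty$ by $\sigma$, we may take
$\sigma=1$ throughout. Let $\phi$ be the standard Normal density on $\R^n$, so
that $p(f)=\int_A\phi(y-f)\,dy$.

\begin{proof}[Proof of Lemma \ref{lem:fall}]
(a) For $f\ne0$, the integral $\int_A(\phi(y)-\phi(y-f))\,dy$ is largest when
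$A$ is the half-space $\{y\cdot f<|f|^2/2\}$ on which the integrand is positive.
It then equals $\tau(|f|)$.

(b) Let $u_1,\ldots,u_k$ be an orthonormal basis of $S$, and let $\Delta$ be
the sum of the second derivatives in these directions. Differentiating under the
integral sign gives
\[
\Delta p(f)=\E_f\bigl[1_A\,(X-k)\bigr],\qquad
X=\sum_{j=1}^k\bigl(u_j\cdot(Y-f)\bigr)^2\sim\chi^2_k .
\]
Since $X$ has mean $k$ and variance $2k$, and $|X-k|$ is not constant,
\[
|\Delta p(f)|=\bigl|\E_f[(1_A-\tfrac12)(X-k)]\bigr|
\le\tfrac12\,\E_f|X-k|<\sqrt{k/2}.
\]
The Laplacian of $|f|^2/\sqrt{8k}$ is exactly $\sqrt{k/2}$. Hence
$h(f)=p(f)+|f|^2/\sqrt{8k}$ has $\Delta h>0$, and by the second derivative test
it has no local maximum in $S$. Its maximum over $\{f\in S:|f|\le r\}$ is
therefore attained at some $f$ with $|f|=r$. The inequality $h(0)\le h(f)$ is
the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
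Let $A=\{0\in B,\ W\le w\}$ and $p(f)=\P_f(A)$. The vector $0$ is invariant and
lies in $\cF$, so $p(0)\ge1-\alpha-\gamma$. On $A$ the band lies inside
$[-w,w]^n$. So if $f$ is invariant and $\|f\|_\infty>w$, then
$p(f)\le\P_f\{f\notin B\}\le\alpha$. Thus
\begin{equation}\label{eq:key}
p(0)-p(f)\ge\delta\qquad\text{for every invariant $f$ with }\|f\|_\infty>w .
\end{equation}
We make three choices of $f$.

(i) We may assume $\Omega>0$. Choose $i$ with $|\Pi e_i|=\Omega$, let $t>w$, and
put $f=t\,\Pi e_i/\Omega^2$. Then $f\in\cF$ is invariant, $f_i=t$ and
$|f|=t/\Omega$. By \eqref{eq:key} and Lemma \ref{lem:fall}(a),
$t\ge\Omega\,\tau^{-1}(\delta)$. Let $t\downarrow w$.

(ii) We may assume $w<\epsilon_\infty$. Let $w<t\le\epsilon_\infty$ and put
$f=te_1$. Then $f$ is invariant, because
$\|f-\Pi f\|_\infty\le|f-\Pi f|\le t$. By \eqref{eq:key} and Lemma
\ref{lem:fall}(a), $t\ge\tau^{-1}(\delta)$. Let $t\downarrow w$.

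(iii) Let $t>\max\{w,\epsilon_2\}$. Every $f\in\cF^\perp$ with $\|f\|=t$ is
invariant and has $\|f\|_\infty\ge t>w$. By \eqref{eq:key} and Lemma
\ref{lem:fall}(b) with $S=\cF^\perp$ and $r=\sqrt n\,t$, we get
$\delta\le nt^2/\sqrt{8m}$, that is, $t\ge\rho$. Let
$t\downarrow\max\{w,\epsilon_2\}$.
\end{proof}

This completes the proof of the main theorem. The rest of the section concerns
only the cutoff.

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
Put $b=c^2\kappa^2/\sqrt2$. Then $n\epsilon_2^2=b\sqrt{2m}$, and $c=c_*$
corresponds to $b=z_\alpha+z_\gamma$. Let $T=(|Y-\Pi Y|^2-m)/\sqrt{2m}$. The
variable $|Y-\Pi Y|^2$ is $\chi^2_m$ with noncentrality $\lambda=|f-\Pi f|^2$,
so $T$ is stochastically increasing in $\lambda$. If $\lambda=a\sqrt{2m}$ for a
fixed $a\ge0$, then $T$ converges in law to $N(a,1)$ as $m\to\infty$.

(a) Here $b>z_\alpha+z_\gamma$. Choose $t$ with $z_\gamma<t<b-z_\alpha$, and then
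$\eta>0$ with $\Phi(t-b)+2\eta<\alpha$. With $\bar Y$ the sample mean, define
\[
[L_i,U_i]=\begin{cases}
\bar Y\pm(1+z_{\eta/2})\,n^{-1/2} & \text{if }T\le t,\\
Y_i\pm z_{\eta/(2n)} & \text{if }T>t.
\end{cases}
\]
For $f\in\cF$ we have $\P_f\{T\le t\}\to\Phi(t)>1-\gamma$. So \eqref{eq:width}
holds for large $n$ with $w=2(1+z_{\eta/2})n^{-1/2}$.

The second band misses $f$ with probability at most $\eta$. If
$\|f-\Pi f\|\le\epsilon_2$, then $\|f^\star-\Pi f\|_\infty\le n^{-1/2}$, so the
first band misses $f^\star$ with probability at most $\eta$. If
$\|f-\Pi f\|>\epsilon_2$, the first band is used with probability at most
$\Phi(t-b)+o(1)$, uniformly in $f$. In either case the total probability of
failure is below $\alpha$ for large $n$, which is \eqref{eq:cover}.

(b) First, $c_*>1$, because
\[
\kappa^2/\sqrt2\le2\delta<\sqrt{2\pi}\,\bigl(\Phi(z_\alpha)-\Phi(-z_\gamma)\bigr)
\le z_\alpha+z_\gamma .
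\]
Fix $c'$ with $\max\{c,1\}<c'<c_*$ and put $r=c'\sqrt n\,v_2$. Then
$r^2=b'\sqrt{2m}$ for a constant $b'<z_\alpha+z_\gamma$. Let $\mu$ be the uniform
distribution on the sphere $\{f\in\cF^\perp:|f|=r\}$, all of whose points are
invariant. Suppose that $w<v_2$, and let $D=\{W\le w\}$.

On $D$ the band has Euclidean diameter less than $r$. If it contains a point $g$
of the sphere, it therefore meets the sphere only within the cap
$\{f:f\cdot g\ge r^2/2\}$. For $0\le s<1$, the cap $\{f:f\cdot g\ge sr^2\}$ has
$\mu$-measure at most $e^{-ms^2/2}$ (Ball 1997, Lemma 2.2). So
$\mu(B)\le e^{-m/8}$ on $D$. Let $\ell_f=d\P_f/d\P_0=\exp(f\cdot Y-r^2/2)$, so
that $\E_0\ell_f^2=e^{r^2}$. By \eqref{eq:cover} and the Cauchy--Schwarz
inequality for $\P_0\otimes\mu$,
\[
\int\P_f(D)\,d\mu(f)\le\alpha+\E_0\int\ell_f\,1_D\,1\{f\in B\}\,d\mu(f)
\le\alpha+e^{r^2/2-m/16}\longrightarrow\alpha .
\]
On the other hand, $\P_0(D)\ge1-\gamma$. By symmetry,
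$\int\ell_f\,d\mu=e^{-r^2/2}\int\cosh(f\cdot Y)\,d\mu$ is an increasing function
of $T$. Let $t_m$ be the $(1-\gamma)$-quantile of $T$ under $\P_0$, so that
$t_m\to z_\gamma$. The Neyman--Pearson lemma gives
\[
\int\P_f(D)\,d\mu(f)\ge\int\P_f\{T\le t_m\}\,d\mu(f)
\longrightarrow\Phi(z_\gamma-b')>\alpha .
\]
Both bounds depend only on $m,\alpha,\gamma,c'$, and they contradict each other
for large $m$.
\end{proof}

\section{Discussion}

The lower bound follows from \eqref{eq:key} and two limits on how fast a Normal
probability can fall. Using both limits at once gives more. Take $\sigma=1$ and
$m\ge2$, and let $S$ be an $(m-1)$-dimensional subspace of $\cF^\perp$ orthogonal
to $e_1$. Let $t>w$ and $r>\sqrt n\,\epsilon_2$. For $s\in S$ with $|s|=r$, the
vector $f=te_1+s$ has $f_1=t$ and $|f-\Pi f|\ge r$, so \eqref{eq:key} applies to
it. Use Lemma \ref{lem:fall}(a) to pass from $0$ to $te_1$. Then use part (b),
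for the translated event $A-te_1$, to choose $s$. Letting $t$ and $r$ decrease
to their limits, we obtain
\[
\delta\le\tau(w)+\frac{n\epsilon_2^2}{\sqrt{8(m-1)}} .
\]
For example, $\epsilon_2\le\rho/2$ forces $w\ge\tau^{-1}(\delta/2)$, whatever
the value of $\epsilon_\infty$. Well below the cutoff, then, the width cannot
tend to zero at all.

We have not treated the other results of GW, including those on nested
subspaces. Their optimal choice $\epsilon_2=2v_2$ is derived from the printed
cutoff, and should be reconsidered in light of Theorem \ref{thm:cutoff}.

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Ball, K. (1997). An elementary introduction to modern convex geometry. In
\emph{Flavors of Geometry}, MSRI Publications 31, 1--58. Cambridge University
Press.

Baraud, Y. (2002). Non-asymptotic minimax rates of testing in signal detection.
\emph{Bernoulli}, 8, 577--606.

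Baraud, Y. (2004). Confidence balls in Gaussian regression.
\emph{The Annals of Statistics}, 32, 528--551.

Genovese, C. and Wasserman, L. (2008). Adaptive confidence bands.
\emph{The Annals of Statistics}, 36, 875--905. arXiv:math/0701513.

Hoffmann, M. and Nickl, R. (2011). On adaptive inference and confidence bands.
\emph{The Annals of Statistics}, 39, 2383--2409.

Ingster, Y. (1993). Asymptotically minimax hypothesis testing for nonparametric
alternatives, I. \emph{Mathematical Methods of Statistics}, 2, 85--114.

Janssen, A. (2000). Global power functions of goodness of fit tests.
\emph{The Annals of Statistics}, 28, 239--253.

Kock, A. B. and Preinerstorfer, D. (2021). Superconsistency of tests in high
dimensions. arXiv:2106.03700.

Li, K.-C. (1989). Honest confidence regions for nonparametric regression.
\emph{The Annals of Statistics}, 17, 1001--1008.

Low, M. G. (1997). On nonparametric confidence intervals.
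\emph{The Annals of Statistics}, 25, 2547--2554.

Mass\'e, P.-Y. and Meiniel, W. (2012). Adaptive confidence bands in the
nonparametric fixed design regression model. arXiv:1207.3975.

Robins, J. and van der Vaart, A. (2006). Adaptive nonparametric confidence sets.
\emph{The Annals of Statistics}, 34, 229--253.

SenGupta, A. and Vermeire, L. (1986). Locally optimal tests for multiparameter
hypotheses. \emph{Journal of the American Statistical Association}, 81,
819--825.

\endgroup
\end{document}
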